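\documentclass[prx,aps,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\kb}{k_{\mathrm B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Thermo-osmosis in long nanochannels: The flow profile from equilibrium properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A temperature gradient along a channel sets the confined fluid in motion. For walls that conserve the axial momentum, linear response theory gives the pressure gradient exactly. It leaves the flow profile as the time integral of a mass current-heat current correlation function, so far evaluated only approximately. Here we determine the asymptotic form of this integral for an interacting fluid in a channel of arbitrary bounded section. The integral generically diverges, and the local mass flux divided by the heat flux tends to an equilibrium quantity, the adiabatic derivative of the normalized density profile. We derive this law, with an error bound, when the dynamics includes an arbitrarily weak noise conserving mass, momentum and energy. For purely Hamiltonian dynamics we reduce it to an explicit mode-coupling hypothesis. Closed expressions are given for gases and liquids, and the pressure law is extended to walls with weak friction.
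\end{abstract}
\maketitle

\section{Introduction}

A temperature gradient leaves a bulk fluid at rest, but drives it along a confining wall. This effect, thermo-osmosis, is an important mode of transport in nanometric pores. Derjaguin traced it to the excess enthalpy of the fluid near the surface~\cite{derjaguin}, and simulations have tested this picture and clarified the role of slip~\cite{ganti,fu,proesmans}. More recently, the flow of a dilute gas in a wall potential has been obtained from a model Boltzmann equation~\cite{tsuji}, and space- and time-resolved response functions of confined liquids have been computed numerically~\cite{minh}.

Our starting point is the microscopic theory of Anzini, Filiberti and Parola~\cite{afp}, which builds on Refs.~\cite{prl,pre}. It treats {\it passive} walls, which exert no force along the channel, and has two main results. The pressure gradient is fixed exactly by the enthalpy of the confined fluid. The mass flux equals the time integral of a mass current-heat current correlation function. This integral is assumed to converge, and is estimated by a relaxation time approximation in gases and by a hydrodynamic approximation in liquids. No exact expression of the profile in terms of equilibrium properties has been given.

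A long channel with passive walls is, however, a one-dimensional system that conserves momentum. In such systems long-lived sound waves make the heat conductivity diverge~\cite{narayan,nishino,vb,spohn}. A sound wave also carries mass, through its Stokes drift~\cite{stone}, and Andreev proposed thermal sound as a cause of thermophoresis~\cite{andreev}. To our knowledge the consequences for thermo-osmosis have not been worked out.

In this paper we show that thermal sound dominates the flow, and that as a result the profile too follows from equilibrium. When the long-time cutoff of the integral is removed, the velocity $v^x(z)$ and the total heat flux $J_Q$ generically both diverge, while
\begin{equation}
\frac{v^x(z)}{J_Q}\;\longrightarrow\;\frac{1}{Mc^2}\left[\frac{\partial\ln\rho_0(z)}{\partial\ln M}\bigg|_s-1\right].
\label{main}
\end{equation}
Here $\rho_0(z)$ is the equilibrium mass density, $M$ the mass per unit length, $s$ the entropy per unit mass and $c$ the sound speed in the channel. No viscosity, collision time or excess enthalpy appears, and the density is arbitrary.

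The only static inputs are the decay of correlations and the equivalence of ensembles, in the form stated below. If the dynamics contains a conservative noise, however weak, we derive Eq.~(\ref{main}) with no further assumption. For purely Hamiltonian dynamics we obtain an exact inequality, from which Eq.~(\ref{main}) follows under a hypothesis that we state but do not prove.

The paper is organized as follows. Section~\ref{sec:theory} defines the model and derives Eq.~(\ref{main}). Section~\ref{sec:walls} evaluates it for gases and liquids and treats walls with friction. Section~\ref{sec:concl} lists what remains open. The estimates are proved in the Appendices.

\section{Theory of thermo-osmosis in a long channel}
\label{sec:theory}

\subsection{Linear response theory}

We consider the Hamiltonian
\begin{equation}
H=\sum_i\left[\frac{p_i^2}{2m}+V(z_i)\right]+\sum_{i<j}v(q_{ij}),
\notag
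\end{equation}
where $v$ has finite range and a steep repulsive core, like the truncated Lennard-Jones potential. The channel lies along $x$. The symbol $z$ stands for all transverse coordinates, which range over a bounded section. This covers the two-dimensional strip simulated in Ref.~\cite{afp} and three-dimensional pores, but not a slab infinite in two directions.

The channel is periodic with length $L$, and $L\to\infty$ is taken first. All bounds are uniform in $L$, and terms exponentially small in $L$ are dropped. Lengths are measured in units of the interaction range. The letter $C$ denotes positive constants that may depend on the model, the state and the observable, but not on $L$ or on the cutoffs introduced below.

Let $\varrho(x)$, $g(x)$ and $e(x)$ be the densities of mass, axial momentum and energy. They are integrated over the section and smeared along $x$ with a fixed smooth function of unit weight and unit range. If $\cA$ denotes the time derivative given by Hamilton's equations,
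\begin{equation}
\cA\varrho=-\partial_xg,\qquad \cA g=-\partial_x\tau,\qquad \cA e=-\partial_xj_e,
\label{cont}
\end{equation}
where $\tau$ and $j_e$ are the usual mechanical currents.

A bar denotes the average in a Gibbs state with arbitrary density, temperature and axial velocity $u$. Then
\begin{equation}
\bar g=Mu,\qquad \bar\tau=\Pi+Mu^2,\qquad \bar\jmath_e=\bar g\,(h+u^2/2).
\label{euler}
\end{equation}
Here $\Pi$ is the axial pressure integrated over the section, $\cE$ the internal energy per unit length and $h=(\cE+\Pi)/M$. These obey
\begin{equation}
\ud\cE=h\,\ud M+MT\,\ud s,\qquad \ud h=T\,\ud s+\ud\Pi/M,
\label{thermo}
\end{equation}
and $c^2=\partial\Pi/\partial M|_s$. Brackets $\langle\cdot\rangle$ denote the grand canonical reference state, which is at rest and has $h=h_0$. The prefix $\delta$ denotes a deviation from it. We write $[a]=\int\ud x\,a(x)$ and $(X,X')=\langle XX'\rangle/L$.

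The total momentum is $P=[g]$ and the heat current is $Q=[q]$, with $q=j_e-h_0g$. This subtraction gives $(P,Q)=0$. It is the choice $\gamma=h_0$ of Ref.~\cite{afp}, from which the pressure law of that work follows. It involves no time integral and is not affected by the divergence found below.

To resolve the profile we take a bounded function $f(z)$ and set $P_f=\sum_if(z_i)p_i^x$. We also define
\begin{equation}
\Lambda(X,X')=\int_0^\infty\ud t\,\ue^{-\ep t}\,\big(X(t),X'\big).
\notag
\end{equation}
The mass flux $j_f=\int\ud z\,f(z)\rho_0(z)v^x(z)$ and the heat flux are then
\begin{equation}
j_f=\Lambda(P_f,Q)\,\partial_x\beta,\qquad J_Q=K\,\partial_x\beta,
\label{fluxes}
\end{equation}
with $K=\Lambda(Q,Q)$. The factor $\ue^{-\ep t}$ is the usual regularization~\cite{zubarev}, $1/\ep$ being the time over which the gradient has acted. The mass flux of Ref.~\cite{afp} is the limit $\ep\to0$ of Eq.~(\ref{fluxes}).

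\subsubsection*{Conservative noise}

In the spirit of Ref.~\cite{ovy}, we allow the dynamics to contain a noise. Let $E_{\ell,x}$ be the equilibrium conditional average for the segment of length $\ell$ centered at $x$. The particles outside the segment are held fixed, as are the mass and axial momentum inside it and the total energy. The generator of the dynamics is $\cA+\nu\cS$, with
\begin{equation}
\cS=\sum_{\ell}\ell^{-1-\theta}\int\ud x\,(E_{\ell,x}-1),\qquad 2<\theta<\frac52 .
\label{noise}
\end{equation}
The sum runs over $\ell=\ell_0,2\ell_0,4\ell_0,\dots$ up to $L/2$, with $\ell_0\ge1$ arbitrary.

A segment of length $\ell$ is thus resampled at a rate of order $\nu\ell^{-\theta}$, which at large $\ell$ is slower than diffusion. The diffusivity added by the noise, of order $\nu\sum_\ell\ell^{2-\theta}$, is finite. The noise preserves the Gibbs states and the three conservation laws. It enters Eq.~(\ref{fluxes}) only through the time evolution, since we keep the mechanical currents of Ref.~\cite{afp}. The Hamiltonian model is $\nu=0$.

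We call an observable odd or even according to its parity under reversal of all momenta. On odd observables $\Lambda$ is symmetric and positive, and we write $\|X\|^2=\Lambda(X,X)$.

\subsubsection*{Equilibrium input}

A local observable $a$ is said to be {\it of order $n$} if $\bar a$ is of order $n$ in the deviations $(\delta M,u,\delta\cE)$. We use two equilibrium properties.

(E1) Near the reference state, Gibbs averages are smooth and local observables have finite moments. Observables depending on regions a distance $d$ apart satisfy
\begin{equation}
|\langle ab\rangle-\langle a\rangle\langle b\rangle|\le C\langle a^4\rangle^{1/4}\langle b^4\rangle^{1/4}\ue^{-d/C}.
\notag
\end{equation}

(E2) If $a$ is of order $n=2$ or $3$, then for each $p\ge1$
\begin{equation}
\big\langle|E_{\ell,x}a(x)|^p\big\rangle^{1/p}\le C\ell^{-n/2}.
\notag
\end{equation}

Property (E1) is the standard behavior of a short-range system with one extended direction, which has no phase transition~\cite{dobrushin,cco}. Property (E2) is the equivalence of ensembles with its first correction~\cite{lpv,cancrini}, as recalled in Appendix~\ref{app:static}. We take both as given.

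\subsection{A general relation between mass flow and heat flow}

Everything in this Subsection holds for all $\nu\ge0$.

\subsubsection*{The currents at second order}

Let $\bar f=M^{-1}\int\ud z\,f(z)\rho_0(z)$, regarded as a function of $\Pi$ and $s$, and let $\bar f_0$ be its reference value. Define $A_f=P_f-\bar f_0P=[a_f]$. Since $P$ is conserved and $(P,Q)=0$, we have $\Lambda(P_f,Q)=\Lambda(A_f,Q)$.

By Galilean invariance $\bar a_f=\bar g\,\delta\bar f$. Together with Eqs.~(\ref{euler}) and (\ref{thermo}) this gives, up to third-order terms,
\begin{align}
\bar a_f&=\bar g\left[\partial_\Pi\bar f\big|_s\,\delta\Pi+\partial_s\bar f\big|_\Pi\,\delta s\right],
\label{af}\\
\bar q&=\bar g\left[\delta\Pi/M+T\,\delta s\right].
\label{qbar}
\end{align}
Both currents are combinations of the same two products. The product $\bar g\,\delta\Pi$ is proportional to the energy flux of sound. The product $\bar g\,\delta s$ describes the advection of entropy, and we now show that its contribution is bounded.

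\subsubsection*{Continuity equations}

Fix a smooth function $k_1$ of compact support and unit integral, and set $k_R(x)=k_1(x/R)/R$ for $R\ge1$. Define the odd observable $\cT_R=[t_R]$ by
\begin{equation}
t_R(x)=\int\ud y\,k_R(x-y)\big[g(x)\,\delta e(y)-\delta\varrho(x)\,j_e(y)\big].
\notag
\end{equation}
This is a classical analog of the $T\bar T$ operator of Zamolodchikov~\cite{zam}. Let $\phi_R$ be the compactly supported function with $\phi_R'=k_1-k_R$, and let
\begin{equation}
G_R=\iint\ud x\,\ud y\,\phi_R(x-y)\,\delta\varrho(x)\,\delta e(y).
\notag
\end{equation}
Equation~(\ref{cont}) and an integration by parts give the exact identity
\begin{equation}
\cT_1=\cA G_R+\cT_R .
\label{ident}
\end{equation}
It has two consequences.

First, $\cA G_R$ averages to zero in every Gibbs state, so $\bar t_1=\bar t_R$ for all $R$. As $R\to\infty$ this average factorizes. Hence, up to third-order terms,
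\begin{equation}
\bar t_1=\bar g\,(\delta\cE-h_0\,\delta M)=MT\,\bar g\,\delta s .
\label{tbar}
\end{equation}

Second, $\cT_1$ is a time derivative up to a term whose variance per unit length is $O(1/R)$. Appendix~\ref{app:bounds} shows that $\|\cA G_R\|^2\le C(\ep R+\nu)$ and $\|\cT_R\|^2\le C/(\ep R)$. Choosing $R=1/\ep$ we obtain
\begin{equation}
\|\cT_1\|\le C .
\label{tbound}
\end{equation}
Mode-coupling arguments indicate that products of modes with different velocities contribute finite amounts to transport~\cite{vb,medenjak}. Equation~(\ref{tbound}) establishes this for the product needed here, with no assumption of ergodicity.

\subsubsection*{Mass flow}

We now set
\begin{equation}
r_f=M\,\partial_\Pi\bar f\big|_s,\qquad b_f=\frac{\partial_s\bar f|_\Pi-Tr_f}{MT},
\notag
\end{equation}
and define $Y_f$ by
\begin{equation}
A_f=r_f\,Q+b_f\,\cT_1+Y_f .
\label{split}
\end{equation}
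By Eqs.~(\ref{af}), (\ref{qbar}) and (\ref{tbar}) all second-order terms cancel in $Y_f$. It is therefore the integral of an odd local observable {\it of order three}.

Insert Eq.~(\ref{split}) into $\Lambda(A_f,Q)$ and use the Schwarz inequality with Eq.~(\ref{tbound}). The result is
\begin{equation}
\left|\frac{j_f}{J_Q}-r_f\right|\le\frac{C+\|Y_f\|}{\sqrt K}.
\label{ineq}
\end{equation}
The coefficient has the form $r_f=\int\ud z\,f(z)\,r(z)$, with
\begin{equation}
r(z)=M\frac{\partial}{\partial\Pi}\frac{\rho_0(z)}{M}\bigg|_s=\frac{\rho_0(z)}{Mc^2}\left[\frac{\partial\ln\rho_0(z)}{\partial\ln M}\bigg|_s-1\right].
\label{r}
\end{equation}
Note that $\int\ud z\,r(z)=0$, as required in a closed channel.

\subsection{Velocity profile}

It remains to compare the numerator and the denominator in Eq.~(\ref{ineq}). For every $\nu>0$ and small $\ep$, Appendices~\ref{app:multi} and \ref{app:lower} prove that
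\begin{equation}
\|Y_f\|^2\le C\ep^{-(1-2/\theta)},\qquad K\ge C^{-1}\ep^{-1/(2\theta)} .
\label{two}
\end{equation}
The first bound follows from averaging over segments of increasing length. The second follows from the slow decay of the energy flux of long sound waves. Substitution in Eq.~(\ref{ineq}) gives our main result:
\begin{equation}
\left|\frac{j_f}{J_Q}-\int\ud z\,f(z)\,r(z)\right|\le C\,\ep^{(5-2\theta)/(4\theta)} .
\label{result}
\end{equation}
The exponent is positive, and it approaches $1/8$ as $\theta\to2$. This is Eq.~(\ref{main}), tested against any bounded function of $z$. The limit depends on neither $\nu$, $\theta$ nor $\ell_0$.

Since $K\to\infty$, the thermo-osmotic coefficient $\Lambda(P_f,Q)$ diverges whenever $r_f\ne0$. It can be finite for all $f$ only if the normalized density profile is unchanged, to first order, by an adiabatic compression.

The result has a simple interpretation. A long sound wave has a velocity $u$ that is uniform across the section, and it carries the energy flux $\overline{u\,\delta\Pi}$, the line now denoting an average over a period. It compresses the fluid adiabatically and so carries a mass flux $\overline{u\,\delta\rho(z)}$. A uniform backflow cancels the total mass flux, and what remains is $r(z)\,\overline{u\,\delta\Pi}$. Wavelength and damping drop out of the ratio.

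\subsubsection*{Hamiltonian dynamics}

For $\nu=0$ the inequality~(\ref{ineq}) still holds. Equation~(\ref{main}) therefore follows from the hypothesis
\begin{equation}
K\to\infty,\qquad \|Y_f\|^2/K\to0\qquad(\ep\to0).
\label{hyp}
\end{equation}
This is much less than mode-coupling theory predicts for a generic nonintegrable fluid~\cite{ehvl,vb,spohn}. There $K\propto\ep^{-1/3}$, while an observable of order three has an integrable tail. We have not proved Eq.~(\ref{hyp}) at $\nu=0$.

\section{The wall-particle interaction}
\label{sec:walls}

\subsection{Passive walls}

We evaluate Eq.~(\ref{main}) in the two regimes considered in Ref.~\cite{afp}. In both, the limit $\ep\to0$ is taken first.

\subsubsection*{The gas regime}

At low density $\rho_0(z)/M\propto\ue^{-\beta V(z)}$ and $\Pi=M\kb T/m$. Let $\bar V$ and $\mathrm{Var}\,V$ be the mean and the variance of $V$ in this distribution. In $d$ dimensions the heat capacity per particle at constant $\Pi$ is
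\begin{equation}
c_p=\kb\left(d/2+1+\beta^2\,\mathrm{Var}\,V\right).
\notag
\end{equation}
Equation~(\ref{thermo}) gives $\partial T/\partial\Pi|_s=\kb T/(c_p\Pi)$. Moreover $\partial_T\ln(\rho_0/M)=(V-\bar V)/(\kb T^2)$. Hence
\begin{equation}
\frac{v^x(z)}{J_Q}\to\frac{V(z)-\bar V}{c_pT\,\Pi}.
\label{gas}
\end{equation}
The gas moves with the heat, toward the cold side, where the wall potential exceeds its mean. Elsewhere it moves against the heat.

The relaxation time approximation of Ref.~\cite{afp} gives $v^x=t_c(\kb T/m)(V-\bar V)\,\partial_x\beta$, where $t_c$ is the collision time. The same approximation gives $J_Q=t_c\Pi\,\kb c_pT^2\,\partial_x\beta/m$. The ratio of the two is exactly Eq.~(\ref{gas}). Thus the approximation has the correct asymptotic shape, although it misses the growth of the amplitude.

\subsubsection*{The liquid regime}

Consider a wide strip of width $L_z$ with bulk density $\rho_b$. Write $M=\rho_bL_z+2\Gamma$, where $\Gamma$ is the excess mass per unit length at each wall. To leading order in $1/L_z$ the adiabats of the channel are those of the bulk. Near a wall Eq.~(\ref{main}) becomes
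\begin{equation}
\frac{v^x(z)}{J_Q}\to\frac1{Mc^2}\,\frac{\partial\ln[\rho_0(z)/\rho_b]}{\partial\ln\rho_b}\bigg|_s ,
\label{layer}
\end{equation}
so the velocity follows the molecular layering. Far from the walls $\rho_0(z)=\rho_b$, and
\begin{equation}
\frac{v^x}{J_Q}\to-\frac{2\rho_b}{Mc^2L_z}\,\frac{\partial(\Gamma/\rho_b)}{\partial\rho_b}\bigg|_s .
\notag
\end{equation}
The asymptotic backflow is {\it flat}. The hydrodynamic approximation of Ref.~\cite{afp}, which omits the coupling to sound, gives a parabola instead. That approximation can describe only the finite part of the response.

At a hard wall the contact theorem~\cite{hansen} gives $\rho_0/\rho_b=Z$, where $Z=mp_b/(\rho_b\kb T)$ is the compressibility factor. Equation~(\ref{layer}) then fixes the velocity at contact from the bulk equation of state:
\begin{equation}
\frac{v^x_{\rm wall}}{J_Q}\to\frac1{Mc^2}\,\frac{\partial\ln Z}{\partial\ln\rho_b}\bigg|_s .
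\notag
\end{equation}

\subsubsection*{The amplitude}

The absolute velocity requires $K$, for which we have only bounds. The mode-coupling analysis of van Beijeren~\cite{vb}, which is not a proof, predicts
\begin{equation}
\big(Q(t),Q\big)\simeq\frac{2.1056}{\sqrt3\,\Gamma_{\rm E}(1/3)}\,\frac{(c\,\kb T)^2}{(\lambda t)^{2/3}} .
\notag
\end{equation}
Here $\Gamma_{\rm E}$ is Euler's function and $\lambda=\sqrt{\kb T/M}\,\big|1+\partial\ln c/\partial\ln M|_s\big|$ is assumed nonzero. If this form is accepted, Eq.~(\ref{main}) gives
\begin{equation}
v^x(z)\simeq-\frac{1.216\,\kb\,\partial_xT}{M\lambda^{2/3}\ep^{1/3}}\left[\frac{\partial\ln\rho_0(z)}{\partial\ln M}\bigg|_s-1\right].
\notag
\end{equation}
Every material parameter in this expression is thermodynamic.

\subsection{Walls with friction}

We now let the walls absorb momentum. Each molecule reverses its momentum at rate $\xi\chi(z)$, which conserves energy. The function $\chi$ is bounded, has a positive minimum $\chi_0$, and is otherwise arbitrary, so it may be concentrated near the walls. We take $\nu>0$, $\xi$ small and $0<\ep\le\xi$. All bounds below are uniform in $\ep$, so they also apply to the stationary limit $\ep\to0$.

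The parameter $\gamma$ of Ref.~\cite{afp} now becomes $h_0+\Delta$, and the heat current becomes $Q'=Q-\Delta P$. In a closed channel the mass flux vanishes, so $\Delta$ is fixed by $\Lambda(P,Q')=0$. It follows that
\begin{equation}
K'=\Lambda(Q',Q')=\Lambda(Q,Q')\le K .
\notag
\end{equation}
The fluxes are $j_f=\Lambda(A_f,Q')\,\partial_x\beta$ and $J_Q=K'\partial_x\beta$.

Both the generator and its adjoint map $P$ to $-2\xi P_\chi$. For any odd $X$ we therefore have
\begin{equation}
(P,X)=\ep\Lambda(P,X)+2\xi\Lambda(P_\chi,X).
\notag
\end{equation}
Taking $X=Q'$ and using $(P,P)=M\kb T$ gives the force balance
\begin{equation}
\Delta=-\frac{2\xi}{M\kb T}\,\Lambda(A_\chi,Q').
\label{balance}
\end{equation}

The decomposition~(\ref{split}) is unchanged. On odd observables the friction acts as a cutoff, and Appendices~\ref{app:bounds} and \ref{app:multi} give
\begin{equation}
\|\cT_1\|\le C,\quad\|Y_f\|^2\le C\xi^{2/\theta-1},\quad K\le C\xi^{1/\theta-1}.
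\label{fricbounds}
\end{equation}
Hence
\begin{equation}
\big|\Lambda(A_f,Q')-r_fK'\big|\le C\,\xi^{1/\theta-1/2}\sqrt{K'} .
\label{fricflow}
\end{equation}
Setting $f=\chi$ and using Eq.~(\ref{balance}) yields $|\Delta|\le C\xi^{1/\theta}$.

The bulk pressure gradient is $\partial_xp_b=\rho_b\kb T(\gamma-h_m)\,\partial_x\beta$, where $h_m$ is the bulk enthalpy per unit mass~\cite{afp}. We conclude that
\begin{equation}
\partial_xp_b=-\rho_b\left[h_0-h_m+O(\xi^{1/\theta})\right]\frac{\partial_xT}{T}.
\label{pressure}
\end{equation}
The pressure law derived for passive walls is thus the limit of the law for frictional walls, with an explicit error.

If $K'\gg\xi^{2/\theta-1}$, Eq.~(\ref{fricflow}) gives the profile~(\ref{main}) in the stationary state as well. For $r_\chi\neq0$ it also gives the leading correction to the pressure, $\Delta\simeq-2\xi r_\chi K'/(M\kb T)$. The expected behavior $K'\propto\xi^{-1/3}$ satisfies this condition, but we have not proved a lower bound on $K'$ at $\ep=0$. Equations~(\ref{fricflow}) and (\ref{pressure}) do not need one.

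\section{Conclusions}
\label{sec:concl}

In a long channel with passive walls, the thermo-osmotic flow per unit heat flux is an equilibrium property, as the pressure gradient was already known to be. It is given by Eq.~(\ref{main}) and can be computed from two density profiles on the same adiabat. The correlation integral that defines the flow generically has no finite limit, so its asymptotic form takes the place of a transport coefficient.

Given the equilibrium properties (E1) and (E2), the result is established for any strength of the conservative noise. For Hamiltonian dynamics it rests on the hypothesis~(\ref{hyp}). We have not treated the three-dimensional slab, where weaker, logarithmic anomalies are expected.

We have also not determined the time or length at which the asymptotic profile overtakes the finite part. The channel simulated in Ref.~\cite{afp} is about six times longer than it is wide, so those data do not test the limit studied here. The usual heuristic replacement $\ep\sim c/L$ suggests a flow growing as $L^{1/3}$. In narrower and longer channels, the ratio of velocity to heat flux would test Eq.~(\ref{main}) with no adjustable parameter.

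\appendix

\section{Equilibrium estimates}
\label{app:static}

Let $\bm U$ be the three conserved quantities per unit length in a segment of length $\ell$, and let $\Sigma_{ij}/\ell$ be their covariance. For a local observable at the center of the segment, the expansion of Lebowitz, Percus and Verlet~\cite{lpv} reads
\begin{equation}
E_{\ell,x}a=\bar a(\bm U)-\frac1{2\ell}\sum_{ij}\Sigma_{ij}\,\partial_i\partial_j\bar a(\bm U)+O(\ell^{-3/2}).
\notag
\end{equation}
The fixed exterior shifts $\bm U$ by $O(1/\ell)$. The deviation $\delta\bm U$ has moments of size $\ell^{-1/2}$, and large deviations are exponentially rare. If $\bar a=O(\delta U^n)$, the first term is $O(\ell^{-n/2})$. The second is $O(\ell^{-1}\ell^{-(n-2)/2})$. For $n=2,3$ this is (E2).

We need three consequences of (E1). First, let $b(x)$ have zero mean and depend on a segment of length $O(\ell)$. Its structure factor is then at most $C\ell\langle b^4\rangle^{1/2}$ at every wave number. In particular
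\begin{equation}
([b],[b])\le C\ell\,\langle b^4\rangle^{1/2}.
\label{var1}
\end{equation}

Second, for fixed local observables $a,b$ of zero mean and any kernel $N(x,y)$,
\begin{equation}
\mathrm{Var}\iint N(x,y)\,a(x)\,b(y)\le C\iint N^2 .
\label{var2}
\end{equation}
Indeed, the variance is the sum of two pair contractions and a fourth cumulant. All three have bounded, integrable kernels, and we use $2|NN'|\le N^2+N'^2$.

Third, the same expansion gives
\begin{equation}
\Big\langle\Big(\int k\,b\Big)^4\Big\rangle\le C\Big(\int k^2\Big)^2+C\int k^4 .
\label{var3}
\end{equation}

\section{Bounds on time-integrated correlations}
\label{app:bounds}

Write $\ep$ minus the generator as $\cB-\cA$. Here $\cB=\ep-\nu\cS$, plus a nonnegative term when friction is present. The operator $\cB$ is symmetric, positive and preserves parity. The operator $\cA$ is antisymmetric and reverses parity. Define $\|X\|_\pm^2=(X,\cB^{\pm1}X)$.

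For odd $X$ let $\psi$ solve $(\cB-\cA)\psi=X$. Then $\|X\|^2=(X,\psi)=\|\psi\|_+^2$. The following inequalities are of a standard type~\cite{lqsy}:
\begin{align}
\|X\|&\le\|X\|_-\le\sqrt{(X,X)/\ep},
\label{b1}\\
\|\cA G\|&\le\|G\|_+\qquad(G\text{ even}),
\label{b2}\\
|(X,W)|&\le\|X\|\,\big(\|W\|_++\|\cA W\|_-\big).
\label{b3}
\end{align}
Equation~(\ref{b1}) follows from $(X,\psi)\le\|X\|_-\|\psi\|_+$ and $\cB\ge\ep$. For Eq.~(\ref{b2}) take $X=\cA G$ and split $\psi$ into even and odd parts. They obey $\cB\psi_e=\cA\psi_o$, so
\begin{equation}
\|X\|^2=(\cA G,\psi_o)=-(G,\cB\psi_e)\le\|G\|_+\|\psi\|_+ .
\notag
\end{equation}
Equation~(\ref{b3}) follows from $(X,W)=(\psi,\cB W)+(\psi,\cA W)$.

Next let $G=\iint k(x-y)\,a(x)\,b(y)$, with its mean subtracted, where $a$ and $b$ are deviations of conserved densities. We claim that without friction
\begin{equation}
\|G\|_+^2\le C\ep\int k^2+C\nu\int k'^2 .
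\label{bilocal}
\end{equation}
The first term is Eq.~(\ref{var2}).

For the second term, take a segment of length $\ell$ and enlarge it by the interaction and smearing ranges, obtaining an interval $I$. Let $\tilde x$ be the center of $I$ if $x\in I$, and $\tilde x=x$ otherwise. Let $\tilde G$ be $G$ with the kernel $k(\tilde x-\tilde y)$. Resampling the segment changes the densities only inside $I$ and preserves their integrals, so it leaves $\tilde G$ unchanged. Since $E_{\ell,x}$ is an orthogonal projection,
\begin{equation}
\langle(G-E_{\ell,x}G)^2\rangle\le\mathrm{Var}(G-\tilde G).
\notag
\end{equation}
The difference of the two kernels vanishes unless $x$ or $y$ lies in $I$. Its square is at most $|I|\int_{|t|\le|I|}\ud t\,k'(x-y+t)^2$. By Eq.~(\ref{var2}) the variance is at most $C\ell^3\int k'^2$. Summing with the weights of Eq.~(\ref{noise}) gives the convergent series $\sum_\ell\ell^{2-\theta}$, which proves Eq.~(\ref{bilocal}).

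For $G_R$ we have $\int\phi_R^2\le CR$ and $\int\phi_R'^2\le C$. Equations~(\ref{b2}) and (\ref{bilocal}) give $\|\cA G_R\|^2\le C(\ep R+\nu)$. The observable $\cT_R$ is odd and so has zero mean. Equations~(\ref{var2}) and (\ref{b1}) give $\|\cT_R\|^2\le C/(\ep R)$. These are the bounds used in Eq.~(\ref{tbound}).

Now include friction. Expand an odd observable in products of the signs of the individual momenta. Each term contains at least one sign, so $\cB\ge2\xi\chi_0$ on odd observables. Thus $\ep$ may be replaced by $2\xi\chi_0$ in Eq.~(\ref{b1}). Momentum reversals do not change $G_R$, so its bound is unchanged. The choice $R=1/\xi$ gives $\|\cT_1\|\le C$ for all $\ep\le\xi$.

\section{Observables of order two and three}
\label{app:multi}

Let $\nu>0$. We adapt the multiscale argument used for the second-order Boltzmann-Gibbs principle~\cite{gj}.

Suppose that $b(x)$ is translation covariant and $E_{\ell,x}b(x)=0$. For any $X$,
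\begin{align}
([b],X)&=\frac1L\int\ud x\,\big\langle b(x)\,(1-E_{\ell,x})X\big\rangle\notag\\
&\le\langle b^2\rangle^{1/2}\left[-\ell^{1+\theta}(X,\cS X)\right]^{1/2}.\notag
\end{align}
Taking the supremum over $X$ with $\|X\|_+=1$ gives
\begin{equation}
\|[b]\|_-^2\le\nu^{-1}\ell^{1+\theta}\langle b^2\rangle .
\label{block}
\end{equation}

Let $a$ be of order $n=2$ or $3$, and set $a_\ell(x)=E_{\ell,x}a(x)$. Choose an allowed length $\ell_*$ within a factor of two of $\ep^{-1/\theta}$, and write
\begin{equation}
a=(a-a_{\ell_0})+\sum_{\ell<\ell_*}(a_\ell-a_{2\ell})+a_{\ell_*}.
\label{tele}
\end{equation}
The projections are nested, so $E_{2\ell,x}$ annihilates $a_\ell-a_{2\ell}$. By Eq.~(\ref{block}) and (E2), this term contributes at most $C\ell^{(1+\theta-n)/2}$ to $\|[a]\|_-$. The first term contributes a constant.

The last term has zero mean and depends on a segment of length $O(\ell_*)$. By Eq.~(\ref{var1}) and $\cB\ge\ep$ it contributes at most $C\ep^{-1/2}\ell_*^{(1-n)/2}$. Since $1+\theta-n>0$, the sum is dominated by its largest scale:
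\begin{equation}
\|[a]\|_-^2\le C\,\ell_*^{1+\theta-n}.
\label{order}
\end{equation}
For $n=3$ this is the first bound in Eq.~(\ref{two}).

If $a$ is odd, so is $a_{\ell_*}$. With friction we may therefore take $\ell_*$ of order $\xi^{-1/\theta}$. Applying Eq.~(\ref{order}) to $Y_f$ and to $Q$, which is of order two, completes the proof of Eq.~(\ref{fricbounds}).

\section{Divergence of the heat flux}
\label{app:lower}

Here $\nu>0$ and there is no friction. We use Eq.~(\ref{b3}) with a nearly conserved quadratic observable, following ideas of Refs.~\cite{lqsy,prosen,doyon}.

Let $\Pi_M$ and $\Pi_\cE$ be the partial derivatives of $\Pi(M,\cE)$. The linearized pressure is $\pi=\Pi_M\,\delta\varrho+\Pi_\cE\,\delta e$. Since $c^2=\Pi_M+h_0\Pi_\cE$, its current is $c^2g+\Pi_\cE\,q$. Define
\begin{equation}
W=\iint\ud x\,\ud y\,w(x-y)\,g(x)\,\pi(y),
\notag
\end{equation}
where $w(x)=w_1(x/R)$. The function $w_1$ is smooth and even, equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2$. Equation~(\ref{bilocal}) gives
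\begin{equation}
\|W\|_+^2\le C(\ep R+1/R).
\label{wplus}
\end{equation}

As $R\to\infty$, $(Q,W)$ tends to the integrated third cumulant of $q$, $g$ and $\pi$. This is the mixed derivative of $\bar q$ with respect to the fields conjugate to $g$ and $\pi$. By the standard fluctuation formulas, the first field changes $\bar g$ at rate $M\kb T$. The second changes $\Pi$ at rate $Mc^2\kb T$ and leaves $s$ unchanged. Equation~(\ref{qbar}) then gives
\begin{equation}
(Q,W)\to Mc^2(\kb T)^2>0 .
\label{overlap}
\end{equation}

To compute $\cA W$, write $\tau=\Pi+\pi+\hat\tau$, with $\Pi$ at its reference value. By Eq.~(\ref{euler}), $\hat\tau$ is of order two. Because $w'$ is an odd function, the constant term and the terms $\pi\pi$ and $gg$ drop out, and Eq.~(\ref{cont}) gives
\begin{equation}
\cA W=\iint w'(x-y)\big[\hat\tau(x)\pi(y)-\Pi_\cE\,g(x)q(y)\big].
\notag
\end{equation}
Each of the two terms has the form $\int\ud x\,a(x)\Phi(x)$. Here $a$ is of order two, and $\Phi(x)=\int\ud y\,w'(x-y)\,b(y)$ with $b=\pi$ or $g$. By Eq.~(\ref{var3}), $\langle\Phi^4\rangle^{1/4}\le CR^{-1/2}$.

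Take $R=\ell_*^{\theta-1/2}$, so that $R\gg\ell_*$ for small $\ep$, and insert Eq.~(\ref{tele}) for $a$. The factor $\Phi(x)$ depends only on particles at distances at least $R-O(1)$ from $x$. It therefore commutes with $E_{\ell,x}$ for all $\ell\le\ell_*$. By Eq.~(\ref{block}), the Schwarz inequality and (E2), the term of scale $\ell$ contributes at most $CR^{-1/2}\ell^{(\theta-1)/2}$ to $\|\cA W\|_-$.

The last term is $\int a_{\ell_*}\Phi$. We may subtract its mean, because $\cA W$ and all the preceding terms have zero mean. Its variance consists of two pair contractions and a fourth cumulant. Per unit length, the contractions are bounded by $\int w'^2\le C/R$ times the product of the maxima of the structure factors of $a_{\ell_*}$ and $b$. By Appendix~\ref{app:static} and (E2), this is at most $C/(R\ell_*)$. The cumulant connects points at least $R$ apart and is exponentially small in $R$. Since $\cB\ge\ep$, this term contributes at most $C(\ep R\ell_*)^{-1/2}$.

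Summing over scales we obtain
\begin{equation}
\|\cA W\|_-^2\le C\,\ell_*^{\theta-1}/R .
\label{awminus}
\end{equation}
With our choice of $R$, the right sides of Eqs.~(\ref{wplus}) and (\ref{awminus}) are both at most $C\ell_*^{-1/2}$. Equations~(\ref{b3}) and (\ref{overlap}) then give $K\ge\ell_*^{1/2}/C$, which is the second bound in Eq.~(\ref{two}).

\end{document}
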